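\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Qcsp}{QCSP}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\mi}{mi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Bot}{\mathrm{bot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Quantified Temporal Constraints From Top To Bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Chen, and Wrona proved that the quantified constraint satisfaction problem is in P for every temporal constraint language preserved by $\min$ or by $\mx$. We give a simpler proof. It suffices to try each universal variable in two positions: above all earlier variables, and below all of them. A sentence with $k$ universal quantifiers is therefore equivalent to the conjunction of $k+1$ existential sentences, which can be read off directly from the input.
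\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a structure with finitely many relations. An instance of the \emph{quantified constraint satisfaction problem} $\Qcsp(\Gamma)$ is a sentence $Q_1v_1\dots Q_nv_n\,\phi$, where each $Q_i$ is $\exists$ or $\forall$ and $\phi$ is a conjunction of atomic formulas, the \emph{constraints}. The task is to decide whether the sentence holds in $\Gamma$. Allowing only existential quantifiers gives the \emph{constraint satisfaction problem} $\Csp(\Gamma)$. We call $\Gamma$ a \emph{temporal constraint language} if its domain is $\Q$ and its relations are \emph{temporal}, that is, first-order definable in $(\Q;<)$ without parameters.

Bodirsky and K\'ara~\cite{BK} determined the temporal constraint languages with a tractable CSP. Two of their maximal tractable classes consist of the languages preserved by the binary operations $\min$ and $\mx$, respectively. Bodirsky, Chen, and Wrona~\cite{BCW} showed that for these two classes even the QCSP is in P. This is the theorem that we reprove.

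The algorithm of~\cite{BCW} removes universal quantifiers from the inside out. It rests on a conditional equivalence~\cite[Lemma~4.2]{BCW}: \emph{if} $\forall y\,\psi$ is satisfiable, then it is equivalent to the statement that $\psi$ holds for some $y$ above all free variables. To test the hypothesis, each round computes a satisfying assignment of the latter formula and then evaluates $\forall y\,\psi$ at that assignment, which is again a quantified problem.

We replace this with an unconditional equivalence (Lemma~\ref{lem:forall}):
\[
\forall y\,\psi(\bar z,y)
\quad\Longleftrightarrow\quad
\exists y\,(\psi\wedge \bar z<y)\;\wedge\;\exists\bar z\,\exists y\,(\psi\wedge y<\bar z).
\]
The last conjunct is an existential \emph{sentence}, so it can be pulled out of all the remaining quantifiers. This simplifies the proof in three ways.
\begin{itemize}
\item The adaptive algorithm gives way to an explicit list of CSP instances, one more than there are universal quantifiers (Proposition~\ref{prop:reduction}). The reduction computes no assignments and evaluates no universally quantified formulas.
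\item There is no need to go through the possible positions of $y$ among the other variables, either in the algorithm or in its correctness proof.
\item The one fact behind the equivalence (Lemma~\ref{lem:lower}) also shows that the CSP algorithm of~\cite{BK}, a black box in~\cite{BCW}, is correct. We include this short argument, so that the proof relies on no cited result.
\end{itemize}

Reversing the order of $\Q$ gives the same results for $\max$ and for the dual $(x,y)\mapsto-\mx(-x,-y)$ of $\mx$.

\section{Temporal Constraint Languages}

We view a tuple as a map $t\colon V\to\Q$ on a finite set of variables. Two tuples have the same \emph{order type} if some strictly increasing map, defined on the entries of the first, carries it to the second. Such a map extends piecewise linearly to an automorphism of $(\Q;<)$. Hence membership in a temporal relation depends only on the order type.

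Throughout, $h$ is one of the operations $\min$ and $\mx$. Both have the form
\[
h(a,b)=\begin{cases}\alpha(\min(a,b))&\text{if }a\neq b,\\ \beta(a)&\text{if }a=b,\end{cases}
\]
where $\alpha,\beta\colon\Q\to\Q$ satisfy $\alpha(a)\le\beta(a)<\alpha(b)$ whenever $a<b$. For $\min$, both maps are the identity. The operation $\mx$ of~\cite{BK} is obtained from any such pair with $\alpha(a)<\beta(a)$ for all $a$.

A relation $R$ is \emph{preserved} by $h$ if $h(s,t)\in R$ for all $s,t\in R$, with $h$ applied componentwise. We call a relation \emph{$h$-closed} if it is temporal and preserved by $h$, and a language $h$-closed if all its relations are. The relation $<$ is $h$-closed, because $a<a'$ and $b<b'$ imply
\[
h(a,b)\le\beta(\min(a,b))<\alpha(\min(a',b'))\le h(a',b').
\]
An existentially quantified conjunction of $h$-closed constraints again defines an $h$-closed relation: apply $h$ to the witnesses as well.

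\vspace{.4cm}
{\bf Example.} The relation defined by $x>y\vee x>z$ is $\min$-closed. The relation $X$, consisting of the triples whose least entry occurs exactly twice, is $\mx$-closed.
\vspace{.4cm}

For $S\subseteq V$, the \emph{min-set of $t$ on $S$} is $\{v\in S\mid t(v)\le t(u)\text{ for all }u\in S\}$. For $R\subseteq\Q^V$, let $M(R,S)$ consist of the empty set and the min-sets on $S$ of the tuples of $R$. A min-set of one tuple can be pushed down in every other tuple:

\begin{lemma}\label{lem:lower}
Let $R\subseteq\Q^V$ be $h$-closed, $S\subseteq V$, and $F\in M(R,S)$. Let $s\in R$ and $d\in\Q$ be such that $d<s(v)$ for all $v\in F$. Then some tuple of $R$ equals $d$ on $F$ and agrees with $s$ on $S\setminus F$.
\end{lemma}

\begin{proof}
If $F$ is empty, take $s$. Otherwise $F$ is the min-set on $S$ of some $t\in R$. Without changing the order type of $t$, we can arrange that $t=d$ on $F$ and $t>s$ on $S\setminus F$. On $S$, the tuple $\min(s,t)$ now has the required values. Moreover $s$ and $t$ differ everywhere on $S$, so $h(s,t)=\alpha(\min(s,t))$ on $S$. Since $\alpha$ is strictly increasing, some automorphism of $(\Q;<)$ undoes $\alpha$ on these finitely many values. Apply it to $h(s,t)\in R$.
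\end{proof}

\section{Tractability Results}

\begin{theorem}[{\cite[Theorem~4.1]{BCW}}]\label{thm:main}
If a temporal constraint language $\Gamma$ is preserved by $\min$ or by $\mx$, then $\Qcsp(\Gamma)$ is in P.
\end{theorem}

Fix an $h$-closed language $\Gamma$. As $<$ is $h$-closed, we may assume that it is a relation of $\Gamma$. We first reduce $\Qcsp(\Gamma)$ to $\Csp(\Gamma)$, and then solve $\Csp(\Gamma)$.

\subsection{Elimination of Universal Quantifiers}

For $\bar z=(z_1,\dots,z_m)$, we abbreviate $\bigwedge_j z_j<y$ by $\bar z<y$, and $\bigwedge_j y<z_j$ by $y<\bar z$. Both are true when $m=0$.

\begin{lemma}\label{lem:forall}
If $\psi(\bar z,y)$ defines an $h$-closed relation, then $\forall y\,\psi$ is equivalent to
\[
\exists y\,(\psi\wedge\bar z<y)\;\wedge\;\exists\bar z\,\exists y\,(\psi\wedge y<\bar z).
\]
\end{lemma}

\begin{proof}
Since $\Q$ has no endpoints, $\forall y\,\psi$ implies both conjuncts. Conversely, let $\bar a$ satisfy both, and let $d\in\Q$. Write $R\subseteq\Q^V$ for the relation defined by $\psi$. The first conjunct gives $(\bar a,b)\in R$ with $\bar a<b$. Increasing $b$ keeps the order type, so we may take $b>d$. The second conjunct says that $\{y\}\in M(R,V)$. By Lemma~\ref{lem:lower}, $(\bar a,d)\in R$.
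\end{proof}

Now let $\Phi=Q_1v_1\dots Q_nv_n\,\phi$ be an instance of $\Qcsp(\Gamma)$, and let $U=\{i\mid Q_i=\forall\}$. Put
\[
\Top_i=\bigwedge_{j<i}v_j<v_i,\qquad
\Bot_i=\bigwedge_{j<i}v_i<v_j,\qquad
\phi_i=\phi\wedge\bigwedge_{j\in U,\ j>i}\Top_j .
\]

\begin{proposition}\label{prop:reduction}
The sentence $\Phi$ is true if and only if $\phi_0$ is satisfiable and, for each $i\in U$, the formula $\phi_i\wedge\Bot_i$ is satisfiable.
\end{proposition}

\begin{proof}
For $0\le i\le n$, let $\psi_i=\exists v_{i+1}\dots\exists v_n\,\phi_i$ and $\Phi_i=Q_1v_1\dots Q_iv_i\,\psi_i$. Then $\Phi_n=\Phi$, and $\Phi_0$ says that $\phi_0$ is satisfiable. If $i\notin U$, then $\Phi_i=\Phi_{i-1}$. If $i\in U$, then, as $\psi_i$ defines an $h$-closed relation, Lemma~\ref{lem:forall} shows that $\forall v_i\,\psi_i$ is equivalent to
\[
\psi_{i-1}\;\wedge\;\exists v_1\dots\exists v_n\,(\phi_i\wedge\Bot_i).
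\]
The second conjunct has no free variables. So $\Phi_i$ is true if and only if $\Phi_{i-1}$ is true and $\phi_i\wedge\Bot_i$ is satisfiable. Apply this for $i=n,\dots,1$.
\end{proof}

\vspace{.4cm}
{\bf Example.} For $\forall y_1\forall y_2\exists x\,X(y_1,y_2,x)$, the proposition asks whether the constraint is satisfiable with $y_1<y_2$, and whether it is satisfiable with $y_2<y_1$. Both times it is, so the sentence is true. The case $y_1=y_2$, which calls for a different choice of $x$, need not be examined. The sentence $\forall y_1\exists x\forall y_2\,X(y_1,y_2,x)$ is false, because $X(y_1,y_2,x)\wedge y_2<y_1\wedge y_2<x$ is unsatisfiable.

\subsection{Satisfiability}

Proposition~\ref{prop:reduction} leaves at most $n+1$ instances of $\Csp(\Gamma)$, each consisting of $\phi$ and $O(n^2)$ inequalities. Theorem~\ref{thm:main} therefore follows from the next statement. Both the statement and the algorithm are due to Bodirsky and K\'ara, and a reader who grants their result may skip the proof.

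\begin{proposition}[\cite{BK}]\label{prop:csp}
For every $h$-closed language $\Gamma$, the problem $\Csp(\Gamma)$ is in P.
\end{proposition}

\begin{proof}
Consider an instance with variable set $V$. Each constraint $C$ defines an $h$-closed relation $R_C$ on its set of variables $V_C$. For $S\subseteq V$, write $M_C(S)$ for $M(R_C,S\cap V_C)$. As $\Gamma$ has finitely many relations, these families can be looked up in a fixed table. Call $F\subseteq S$ \emph{free in $S$} if $F\cap V_C\in M_C(S)$ for all $C$.

\medskip
\begin{center}
\small
\fbox{\begin{tabular}{l}
If some $R_C$ is empty, reject. Otherwise set $S=V$.\\
While $S\neq\emptyset$:\\
\hspace{.5cm}Find a non-empty set $F$ that is free in $S$; if there is none, reject.\\
\hspace{.5cm}Replace $S$ by $S\setminus F$.\\
Accept.
\end{tabular}}
\end{center}
\medskip

\emph{Correctness.} If the instance has a solution, then its min-set on any non-empty $S$ is non-empty and free in $S$, so the algorithm accepts.

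Conversely, suppose that the algorithm accepts after removing $F_1,\dots,F_p$ in this order. Let $S_i=F_i\cup\dots\cup F_p$, and let $g(v)=i$ for $v\in F_i$. Fix a constraint $C$. We claim for $i=p+1,\dots,1$ that some tuple of $R_C$ has the same order type as $g$ on $S_i\cap V_C$. For $i=p+1$, any tuple of $R_C$ will do. Given such a tuple $s$ for $i+1$, we obtain one for $i$ by applying Lemma~\ref{lem:lower} to $F_i\cap V_C\in M_C(S_i)$, with $d$ below all entries of $s$. The case $i=1$ shows that $g$ satisfies $C$.

\emph{Finding free sets.} Let $A,B\in M_C(S)$ be distinct and non-empty. Take tuples $s,t\in R_C$ with these min-sets, translated so that both have minimum $0$ on $S\cap V_C$. Then $h(s,t)$ equals $\alpha(0)$ on the symmetric difference $A\mathbin{\triangle}B$, equals $\beta(0)$ on $A\cap B$, and exceeds $\beta(0)$ on the rest of $S\cap V_C$. Its min-set is thus $A\mathbin{\triangle}B$ for $h=\mx$, and $A\cup B$ for $h=\min$.

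For $h=\mx$, each $M_C(S)$ is therefore a vector space over the two-element field. The free sets are the solutions of a homogeneous linear system, and Gaussian elimination finds a non-empty one if it exists.

For $h=\min$, each $M_C(S)$ is closed under unions. Start with $F=S$. As long as $F\cap V_C\notin M_C(S)$ for some $C$, shrink the part $F\cap V_C$ of $F$ to the largest member of $M_C(S)$ that it contains. Every free set stays inside $F$, so after at most $|S|$ steps $F$ is the largest free set.

In both cases, each of the at most $|V|$ rounds takes polynomial time.
\end{proof}

\section{Discussion}

Renaming the variables of the instances in Proposition~\ref{prop:reduction} apart and taking their conjunction gives a single CSP instance. So the proof yields slightly more than Theorem~\ref{thm:main}: for an $h$-closed language $\Gamma$ containing $<$, there is a logarithmic-space many-one reduction from $\Qcsp(\Gamma)$ to $\Csp(\Gamma)$.

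The argument is related to earlier work as follows.
\begin{itemize}
\item The idea of placing a universal variable above all earlier ones is taken from~\cite{BCW}. So is the device of applying $h$ after lifting one tuple above another. There, the auxiliary tuple must satisfy $\psi$ for every value of $y$. What we add is that a single tuple with $y$ at the bottom is enough, which turns the side condition into a CSP instance.
\item Min-sets, free sets, and closure under union or symmetric difference come from~\cite{BK}. We have only derived the correctness of that algorithm from Lemma~\ref{lem:lower}. Any other decision procedure for the CSP, such as the sampling algorithms of Mottet~\cite{Mottet} and Zhuk~\cite{Zhuk}, could be used in its place.
\item In terms of the evaluation game, Proposition~\ref{prop:reduction} says that on a false instance the universal player can win by always moving above everything played so far, except for at most one move, fixed in advance, below everything. This is in the spirit of Chen's collapsibility~\cite{Chen}, which Bodirsky and Chen~\cite{BC} carried over to infinite domains to place the QCSP of $\min$-closed languages in NP. Polynomial time for the clauses $x\ge y_1\vee\dots\vee x\ge y_k$ was first obtained by Charatonik and Wrona~\cite{CW}.
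\end{itemize}

Lemma~\ref{lem:lower} uses the fact that $h$ applies the same map $\alpha$ whichever of its arguments is smaller. The related operation $\mi$ of~\cite{BK} lacks this symmetry, and Lemma~\ref{lem:forall} fails for it: $\mi$ preserves $z\neq y$, for which both conjuncts hold although $\forall y\,(z\neq y)$ is false. Rydval, Semani\v{s}inov\'a, and Wrona~\cite{RSW} proved by other means that the QCSP is in P for the relation defined by $x=y\Rightarrow x\ge z$, which is preserved by $\mi$. The general question, raised in~\cite{BCW} and again in~\cite{RSW}, is not answered by our method.

\begin{question}
Is $\Qcsp(\Gamma)$ in P for every temporal constraint language $\Gamma$ preserved by $\mi$?
\end{question}

\end{document}
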